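\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
}

\begin{document}

\title{The smallest angle of a real Hirzebruch arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panov proved that there are exactly four arrangements of $3n$ lines in $\mathbb RP^2$ with $n+1$ intersection points on every line. We give a short elementary proof. As in the recent proof of de Borbon, the arrangement is first moved to a balanced position. We then recover the whole arrangement from a chamber containing the smallest angle and one of its neighbours.
\end{abstract}

\section{Introduction and the main result}

A {\it multiple point} of a line arrangement is a point $x$ lying on $\mu(x)\ge 2$ of its lines. An arrangement has the {\it Hirzebruch property} if, for some $n\ge 1$, it has $3n$ lines and each of them contains exactly $n+1$ multiple points. This note gives a simple proof of the following theorem of Panov \cite{P2}.

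\begin{theorem}\label{main} Up to projective transformations, exactly four line arrangements in $\mathbb RP^2$ have the Hirzebruch property. They are formed by the mirrors of the Coxeter groups of the spherical triangles with angles $(\frac{\pi}{2},\frac{\pi}{2},\frac{\pi}{2})$ and $(\frac{\pi}{2},\frac{\pi}{3},\frac{\pi}{d})$, $d=3,4,5$.
\end{theorem}

The first arrangement comes from the three coordinate planes of $\mathbb R^3$. For $d=3,4,5$ the group generated by the reflections in the sides of the triangle is the symmetry group of the regular tetrahedron, cube and icosahedron respectively. It has $6$, $9$ or $15$ mirrors, and they cut the sphere into the images of the triangle \cite{C}.

The theorem settles the real case of a question of Hirzebruch \cite{Hir}, who asked whether all such arrangements in $\mathbb CP^2$ come from complex reflection groups. Panov's proof rests on the existence of a polyhedral K\"ahler metric on $\mathbb CP^2$ \cite{P1}. It continues with estimates for equilateral polygons and a study of the stars of multiple points. De Borbon \cite{dB} found an elementary proof, related to his work with Panov and Veselov \cite{dBP}, \cite{dBPV}. By a Kempf--Ness convexity argument he makes the lines through each multiple point balanced in the round metric. He then shows that every face is a triangle with exactly one double vertex and, as the main step, that the lines through every multiple point are equally spaced.

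{\bf About the proof.} The plan of choosing a metric in which the chambers turn out to be congruent is Panov's, and the balanced position is de Borbon's. In Section \ref{metric} we reach this position by minimising a polynomial, following Barthe \cite{B}. One explicit estimate shows that the minimum exists, so convexity is not needed.

The main simplification comes after this, and consists in looking at the smallest angle $\delta$ of the arrangement. At a point of multiplicity at least four all angles are at most $\frac{\pi}{2}-\delta$ (Section \ref{pencils}). But in a chamber with an angle $\delta$ the other two angles exceed $\frac{\pi}{2}-\delta$. This forces the chamber to have angles $(\frac{\pi}{2},\frac{\pi}{3},\delta)$. One neighbouring chamber then gives $\delta=\frac{\pi}{d}$, and the rest of the arrangement is obtained by reflections (Section \ref{proof}). Thus we never examine the star of a point, and equal spacing has to be proved only at the vertices of such an extremal chamber.

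\section{Balanced position}\label{metric}

For $n=1$ the Hirzebruch property says that the three lines are not concurrent, which gives the first arrangement of Theorem \ref{main}. From now on $\mathcal L=\{L_1,\dots,L_{3n}\}$ has the Hirzebruch property and $n\ge 2$. Every multiple point $x$ satisfies
\begin{equation}\label{mult}
\mu(x)\le n+1.
\end{equation}
Indeed, the lines are not all concurrent, and a line missing $x$ meets the lines through $x$ in $\mu(x)$ different points.

A {\it normal} of a line in $\mathbb RP^2$ is a non-zero vector orthogonal to the corresponding plane in $\mathbb R^3$. The next lemma is a case of the theorem on radial isotropic position \cite{B}, \cite{F}; see also \cite{AKS}.

\begin{lemma}\label{frame} After a projective transformation, the unit normals $u_j$ of the lines $L_j$ satisfy $\sum_j u_ju_j^T=nI$.
\end{lemma}

{\bf Proof.} Choose normals $v_j$. For positive numbers $t_1,\dots,t_{3n}$ with product $1$ put $M=\sum_j t_jv_jv_j^T$. This matrix is positive definite, and by the Cauchy--Binet formula
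$$\det M=\sum_{j<k<l}t_jt_kt_l\det(v_j,v_k,v_l)^2.$$
We claim that $\det M$ attains its minimum. Let $c$ be the least non-zero coefficient in this sum. Given $t$, number the lines so that $t_1\ge\dots\ge t_{3n}$. Then $t_1\ge 1$ and
$$1=\prod_j t_j\le t_1\,t_2^{\,n}\,t_{n+2}^{\,2n-1}\le t_1\,(t_2t_{n+2})^{(3n-1)/2},$$
so $t_2t_{n+2}\ge t_1^{-2/(3n-1)}\ge t_1^{-2/5}$. By (\ref{mult}), one of $L_3,\dots,L_{n+2}$ misses $L_1\cap L_2$. Hence
$$\det M\ge c\,t_1t_2t_{n+2}\ge c\,(\max_j t_j)^{3/5}.$$
Since $\prod_j t_j=1$, the sublevel sets of $\det M$ are compact, which proves the claim.

At a minimum, by the Lagrange multiplier rule, the $3n$ numbers
$$t_j\frac{\partial}{\partial t_j}\log\det M=t_j\,v_j^TM^{-1}v_j$$
are equal. Their sum is ${\rm tr}(M^{-1}M)=3$, so each is $\frac1n$. Thus the vectors $u_j=\sqrt{nt_j}\,M^{-1/2}v_j$ have length $1$ and satisfy $\sum_j u_ju_j^T=nI$. They are normals of the lines $M^{1/2}(L_j)$.

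\hfill $\square$

We fix this position of $\mathcal L$ and measure angles in the round metric.

\begin{definition} Let $\mu\ge2$ distinct lines pass through a point, making oriented angles $\theta_1,\dots,\theta_\mu$ with some direction at this point. They form a {\it balanced pencil} if $\sum_j e^{2i\theta_j}=0$. This condition does not depend on the chosen direction.
\end{definition}

The following statement and the count that proves it are taken from \cite{dB}. A weighted version appears in \cite{dBP} and \cite{dBPV}.

\begin{proposition}\label{balanced} The lines through any multiple point of $\mathcal L$ form a balanced pencil.
\end{proposition}

{\bf Proof.} Let $Z(x)$ be the sum $\sum e^{2i\theta_j}$ over the lines through $x$. For two such lines $\cos 2(\theta_j-\theta_k)=2\langle u_j,u_k\rangle^2-1$. Lemma \ref{frame} gives $\sum_{k\ne j}\langle u_j,u_k\rangle^2=n-1$ for each $j$. Any two lines meet in exactly one multiple point, so
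\begin{align*}
\sum_x|Z(x)|^2&=\sum_x\mu(x)+\sum_j\sum_{k\ne j}\bigl(2\langle u_j,u_k\rangle^2-1\bigr)\\
&=3n(n+1)+3n\bigl(2(n-1)-(3n-1)\bigr)=0.
\end{align*}

\hfill $\square$

\section{Balanced pencils}\label{pencils}

A pencil of $\mu$ lines divides a neighbourhood of its centre into $2\mu$ {\it sectors}. Opposite sectors have equal angles, and the angles of $\mu$ consecutive sectors add up to $\pi$. We call the pencil, and also its centre, {\it regular} if all sectors have angle $\frac{\pi}{\mu}$.

\begin{lemma}\label{sectors} Consider a balanced pencil of $\mu$ lines.
\begin{enumerate}
\item If $\mu\le 3$, the pencil is regular.
\item If $\mu\ge 4$ and all sectors have angle at least $\delta>0$, then all sectors have angle at most $\frac{\pi}{2}-\delta$.
\end{enumerate}
\end{lemma}

{\bf Proof.} 1) Two unit vectors with zero sum are opposite, and three unit vectors with zero sum make angles $\frac{2\pi}{3}$ with each other.

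2) Suppose that a sector has angle $\alpha>\frac{\pi}{2}-\delta$. Measure the angles $\theta_j\in(0,\pi)$ from its bisector. The two lines bounding the sector have $\theta_j=\frac{\alpha}{2}$ and $\theta_j=\pi-\frac{\alpha}{2}$. Put $\beta=\alpha+2\delta$. The remaining $\mu-2\ge 2$ lines satisfy $\beta\le 2\theta_j\le 2\pi-\beta$, and in particular $\beta\le\pi$. By our assumption $\beta>\frac{\pi}{2}$ and $\beta>\pi-\alpha$. Therefore
$$0=\sum_j\cos2\theta_j\le 2\cos\alpha+(\mu-2)\cos\beta\le 2\cos\alpha+2\cos\beta<0,$$
a contradiction.

\hfill $\square$

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Chambers with the smallest angle}

Lift the lines of $\mathcal L$ to great circles on the unit sphere $\mathbb S^2$. Since these circles have no common point, they cut $\mathbb S^2$ into convex polygons with at least three vertices, called {\it chambers}. The angles of the chambers are the angles of the sectors at the multiple points, so Lemma \ref{sectors} applies to them. Each side is shared by two chambers and has no multiple points in its interior.

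We use two formulas of spherical geometry. The angle sum of a convex $k$-gon is $(k-2)\pi$ plus its area. A triangle $xyz$ with a right angle at $x$ satisfies Napier's rule
\begin{equation}\label{napier}
\cos|yz|=\cot\angle y\,\cot\angle z.
\end{equation}

The first lemma is common to all the proofs, compare \cite{P2} and \cite{dB}.

\begin{lemma}\label{triangles} Every chamber is a triangle with at most one double vertex.
\end{lemma}

{\bf Proof.} By Lemma \ref{sectors} no angle exceeds $\frac{\pi}{2}$. So a chamber with $k$ vertices has $(k-2)\pi<\frac{k\pi}{2}$, that is, $k=3$.

Suppose that the vertices $x$ and $y$ of a chamber $xyz$ are double, and let $xyz'$ be the chamber across $xy$. Its sides $xz'$ and $yz'$ prolong $zx$ and $zy$, so $z'=-z$. Then the sides $zx$ and $xz'$ make up half of a great circle. The corresponding line of $\mathcal L$ has only two multiple points, contrary to $n\ge2$.

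\hfill $\square$

Let $\delta$ be the smallest of all the angles of all the chambers. We call a chamber {\it minimal} if one of its angles equals $\delta$.

\begin{proposition}\label{minimal} The three vertices of a minimal chamber are regular. Their multiplicities are $2$, $3$ and $d$, where $d\in\{3,4,5\}$.
\end{proposition}

{\bf Proof.} Let $xyz$ be a chamber with $\angle z=\delta$, and put $d=\mu(z)$.

1) {\it The vertices $x$ and $y$.} We have $\angle x>\pi-\angle y-\delta\ge\frac{\pi}{2}-\delta$, and likewise $\angle y>\frac{\pi}{2}-\delta$. By Lemma \ref{sectors}, the points $x$ and $y$ have multiplicity at most three and are regular. They are not both double, by Lemma \ref{triangles}. They are not both triple, since the angle sum would then give $\delta>\frac{\pi}{3}=\angle x$. So we may assume that $x$ is double and $y$ is triple, and then $d\ge 3$ by Lemma \ref{triangles}.

The angle sum of $xyz$ now gives $\delta>\frac{\pi}{6}$. As $d\delta\le\pi$, we get $d\le5$. Moreover, by Lemma \ref{sectors}, every sector at a point that is not double has angle at most $\frac{\pi}{3}$.

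2) {\it The neighbouring chamber.} Let $x'yz$ be the chamber across $yz$. Its angle at $y$ is $\frac{\pi}{3}$ and its angle at $z$ is at most $\frac{\pi}{3}$. So its angle at $x'$ exceeds $\frac{\pi}{3}$, and $x'$ is double. The right triangles $xyz$ and $x'yz$ have the same hypotenuse and the same angle at $y$. By (\ref{napier}), both have angle $\delta$ at $z$.

3) {\it The vertex $z$.} If $d=3$, then $z$ is regular by Lemma \ref{sectors}. Otherwise measure the angles $\theta_j$ at $z$ from $zy$. By 2), the lines $zx$, $zy$, $zx'$ contribute $1+2\cos2\delta$ to the sum $\sum e^{2i\theta_j}=0$, and the other $d-3$ terms must cancel this contribution.

If $d=4$, this gives $1+2\cos2\delta\le1$, so $\delta\ge\frac{\pi}{4}$. If $d=5$, the other two lines bound a sector of some angle $\eta\in[\delta,\frac{\pi}{3}]$, and the sum of their terms has modulus $2\cos\eta$. Hence
$$4\cos^2\delta-1=1+2\cos2\delta\le2\cos\delta.$$
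It follows that $\cos\delta\le\frac{1+\sqrt5}{4}=\cos\frac{\pi}{5}$, so $\delta\ge\frac{\pi}{5}$. In both cases all $2d$ sectors at $z$ have angle at least $\frac{\pi}{d}$, and so $z$ is regular.

\hfill $\square$

\subsection{End of the proof}

{\bf Proof of Theorem \ref{main}.} Let $T$ be a minimal chamber. By Proposition \ref{minimal} its angles are $(\frac{\pi}{2},\frac{\pi}{3},\frac{\pi}{d})$ with $d\in\{3,4,5\}$. Since its vertices are regular, a chamber sharing a side with $T$ has the same angles as $T$ at both ends of this side. Such a chamber is therefore the mirror image of $T$ in the common side. In particular it is again minimal, and the argument can be repeated. Any chamber can be reached from $T$ by crossing sides, so the chambers are exactly the triangles obtained from $T$ by successive reflections in sides. Hence $\mathcal L$ consists of the mirrors of the Coxeter group of $T$. A spherical triangle is determined up to isometry by its angles, so $d$ determines $\mathcal L$ up to a projective transformation.

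It remains to check that for $d=3,4,5$ the $N=6,9,15$ mirrors do have the Hirzebruch property. Let $u_j$ be their unit normals. The symmetric matrix $\sum_j u_ju_j^T$ commutes with the group, which acts irreducibly on $\mathbb R^3$, so it equals $\frac N3I$. The mirrors through a multiple point are those of a dihedral group. They form a regular pencil, which is balanced. Thus at each multiple point of $L_j$ the numbers $\cos2(\theta_k-\theta_j)$, $k\ne j$, add up to $-1$. The number of multiple points on $L_j$ is therefore
$$-\sum_{k\ne j}\bigl(2\langle u_j,u_k\rangle^2-1\bigr)=(N-1)-2\Bigl(\frac N3-1\Bigr)=\frac N3+1.$$
Together with the case $n=1$ we obtain four arrangements, distinguished by their numbers of lines.

\hfill $\square$

\section{Discussion}\label{discussion}

{\bf Relation to de Borbon's proof.} Two intermediate results of \cite{dB} say that every face has a double vertex and that every multiple point is regular. Here neither is proved in advance, and both follow once the minimal chamber has been reflected around the sphere. This comparison with the second half of \cite{dB} is based on the outline in Section 1.2 of that paper. Angle estimates for balanced pencils are used there as well, and no priority is claimed for Lemma \ref{sectors} taken by itself.

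{\bf Equilateral polygons.} For a balanced pencil of at least three lines, the vectors $e^{2i\theta_j}$ in cyclic order are the sides of a convex equilateral polygon. Its exterior angles are twice the angles of the sectors. In this language Lemma \ref{sectors} takes the place of the estimates for equilateral polygons in \cite{P2}. The case $d=5$ of Proposition \ref{minimal} amounts to cutting a pentagon along a diagonal, as is also done there.

{\bf Complex arrangements.} Section \ref{metric} has a Hermitian counterpart \cite{dBP}. Sections \ref{pencils} and \ref{proof} use the cyclic order of a real pencil and the chambers of a real arrangement, so they do not apply to Hirzebruch's question in $\mathbb CP^2$.

\end{document}
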